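\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{fact}[lem]{Fact}
\newtheorem{constr}[lem]{Construction}
\newtheorem{para}[lem]{}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\res}[1]{\operatorname{res}\widehat{#1}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
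\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Fcot}{\mathcal{F}^{\mathrm{cot}}}
\newcommand{\FC}{\mathcal{F}_C}
\newcommand{\FCcot}{\mathcal{F}_C^{\mathrm{cot}}}
\newcommand{\IC}{\mathcal{I}_C}
\newcommand{\AC}{\mathcal{A}_C}
\newcommand{\BC}{\mathcal{B}_C}
\newcommand{\GFC}{\mathcal{GF}_C}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[AB-Contexts and the Limits of Stability]{AB-Contexts over Arbitrary Rings and the Limits of Stability for Gorenstein Flat Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $\mathrm{G}_C$-flat modules belong to a weak AB-context for every semidualizing bimodule $C$ over arbitrary rings. We remove the bound on Krull dimension from the stability theorem of Sather-Wagstaff, Sharif and White, and we answer a question of theirs by computing the Gorenstein category of the $C$-flat modules over every commutative noetherian ring. Finally, we show that stability fails over general rings: there is a local left perfect ring whose Gorenstein flat modules are all free, but whose Gorenstein projective modules are not.
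\end{abstract}

\maketitle

\section*{Introduction}

Gorenstein flat modules were defined by Enochs, Jenda and Torrecillas~\cite{EJT}, and their counterparts relative to a semidualizing module $C$ by Holm and J\o rgensen~\cite{HJ}. Working over a commutative noetherian ring $R$, Sather-Wagstaff, Sharif and White~\cite{SSW} prove two theorems about the category $\GFC$ of $\mathrm{G}_C$-flat modules. The first places $\GFC$ in a weak AB-context together with the category $\FCcot$ of $C$-flat $C$-cotorsion modules. The second identifies the modules built by iterating complete resolutions from $\GFC\cap\BC$, where $\BC$ is the Bass class, and, when $\dim(R)<\infty$, from $\FCcot$. This paper strengthens both theorems and shows that the second, unlike the first, needs some hypothesis on the ring. The notation is explained in Sections~\ref{s1} and~\ref{s2}.

Over general rings, the obstacle to the first theorem is closure under extensions. For $C=R$ it was overcome by \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{SS}. Bennis, El Maaouy, Garc\'{\i}a Rozas and Oyonarte~\cite{BEGO1,BEGO2} develop the relative theory, including the AB-context, with this closure property as a hypothesis. They verify it when $C$ is a flat generator, when products of $C$-flat modules are $C$-flat (as happens under coherence), and when all modules have finite $C$-flat dimension. They ask in~\cite[Section~2]{BEGO1} whether it holds for every $\prod$-Tor-orthogonal module $C$. Our first result, proved in~\eqref{pfA}, settles this for all semidualizing bimodules.

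\begin{intthm}\label{A}
Let $R$ and $S$ be any rings, and let $C$ be a semidualizing $(S,R)$-bimodule. Then $(\GFC,\res{\FCcot},\FCcot)$ is a weak AB-context. In particular, $\GFC$ is closed under extensions, and $\FCcot$ is an injective cogenerator for it.
\end{intthm}

Section~\ref{s4} concerns stability. Write $\G(\X)$ for the category of modules with a complete $\X$-resolution, and $\G^n$ for the $n$th iterate of $\G$. The next result is proved in~\eqref{pfB}.

\begin{intthm}\label{B}
Let $C$ be a semidualizing $(S,R)$-bimodule and let $n\geq 1$.
\begin{enumerate}[\quad\rm(a)]
\item If $R$ is right coherent, then $\G^n(\GFC\cap\BC)=\GFC\cap\BC$.
\item If $R$ is a module-finite algebra over a commutative noetherian ring, of any Krull dimension, then $\G^n(\FCcot)=\GFC\cap\BC\cap\FC^{\perp}$.
\end{enumerate}
\end{intthm}

For $C=R$, the description of $\G(\Fcot)$ in part~(b) is due to Christensen, Estrada and Thompson~\cite{CET}, who obtain it for all right coherent rings. Like them, we use cotorsion periodicity~\cite{BCE}. For general $C$ there is an additional point: one has to prove that a complete $\FCcot$-resolution stays exact under $\Hom_S(C,-)$.

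It is asked in~\cite[Remark~5.11]{SSW} whether $\G(\FC)=\GFC\cap\BC$, where $\FC$ is the category of $C$-flat modules. We compute the left side in Section~\ref{s5}, and the answer is usually no. A commutative noetherian ring is a finite product of rings with connected spectrum, so the following statement covers all cases.

\begin{intthm}\label{C}
Let $R$ be a commutative noetherian ring with connected spectrum, and let $C$ be a semidualizing $R$-module.
\begin{enumerate}[\quad\rm(a)]
\item If $R$ is artinian, then $\G(\FC)=\GFC\cap\BC$.
\item If $R$ is complete local and not artinian, then $\G(\FC)$ consists of the modules $N\oplus W$ with $N\in\GFC\cap\BC$ finitely generated and $W\in\FC$.
\item If $R$ is not a complete local ring, then $\G(\FC)=\FC$.
\end{enumerate}
Hence $\G(\FC)=\GFC\cap\BC$ if and only if $R$ is artinian or $\GFC\cap\BC=\FC$.
\end{intthm}

For instance, equality fails for $C=R=k[[x,y]]/(xy)$, where $R/(x)$ is Gorenstein flat and not flat. By Huang's theorem~\cite{Huang} that $\G^n(\X)=\G(\X)$ for all $n\geq1$, Theorem~\ref{C} also determines each $\G^n(\FC)$.

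In view of Theorem~\ref{A}, one might expect Theorem~\ref{B} to hold over all rings. Section~\ref{s6} shows that it does not.

\begin{intthm}\label{D}
There is a local left perfect ring $R$ such that every Gorenstein flat left $R$-module is free and some Gorenstein projective left $R$-module is not free. For this ring and $C=R$, both equalities in Theorem~\ref{B} fail for every $n\geq1$.
\end{intthm}

Gorenstein projective modules that are not Gorenstein flat were found recently over coherent rings; see Zhang~\cite{Zhang} and the account in~\cite{HLZ}. For $C=R$, both stability statements are true over such rings. Over the ring in Theorem~\ref{D}, the projective, flat and flat cotorsion modules coincide. We thus obtain a module that is Gorenstein flat-cotorsion in the sense of~\cite{CET}, and also Ding projective, without being Gorenstein flat. We know of no earlier example of either kind. Our ring is not commutative, and we do not know a commutative example. Nor do we decide whether Theorem~\ref{B}(b) holds for every $C$ over every right coherent ring.

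\section{Complexes and Purity}\label{s1}

This section fixes conventions and collects the results on purity that we use.

\begin{defn}
Rings are associative and unital, and modules are left modules unless stated otherwise. Subcategories are full, additive and closed under isomorphisms. Complexes are indexed homologically, and the \emph{cycles} of a complex $X$ are the modules $\operatorname{Ker}(\partial^X_i)$. We set $M^*=\Hom_{\mathbb Z}(M,\mathbb{Q}/\mathbb{Z})$.

The notation $\X\perp\W$ means that $\ext^{\geq1}(X,W)=0$ for all $X\in\X$ and $W\in\W$, and $\X^\perp$ consists of the modules $M$ with $\X\perp M$. The category of flat modules is $\F$. The modules in $\F^\perp$ are \emph{cotorsion}, and $\Fcot=\F\cap\F^\perp$.

A \emph{complete $\X$-resolution} is an exact complex $X$ in $\X$ such that $\Hom(X',X)$ and $\Hom(X,X')$ are exact for all $X'\in\X$. The cycles of such complexes form the category $\G(\X)$. It contains $\X$.
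\end{defn}

\begin{defn}
Let $\res{\X}$ be the category of modules with a bounded resolution by modules in $\X$. A subcategory $\W\subseteq\X$ is an \emph{injective cogenerator} for $\X$ if $\X\perp\W$ and each module in $\X$ embeds in a module in $\W$ with cokernel in $\X$. Following Hashimoto~\cite{Has}, a triple $(\X,\mathcal Y,\W)$ is a \emph{weak AB-context} if:
\begin{enumerate}[\quad(1)]
\item $\X$ is closed under extensions, kernels of epimorphisms and summands;
\item $\mathcal Y$ is contained in $\res{\X}$ and is closed under extensions, cokernels of monomorphisms and summands;
\item $\W=\X\cap\mathcal Y$, and $\W$ is an injective cogenerator for $\X$.
\end{enumerate}
\end{defn}

\begin{fact}\label{frob}
If $\X$ satisfies (1) and $\W$ is an injective cogenerator for $\X$ that is closed under summands, then $(\X,\res{\W},\W)$ is a weak AB-context. See~\cite[Theorem~5.4(1)]{BMPS}, which builds on~\cite{AB}.
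\end{fact}

\begin{fact}\label{shift}
Let $X$ be an exact complex with $N\perp X_i$ for all $i$. By dimension shifting, $\Hom(N,X)$ is exact if and only if $N\perp Z$ for all cycles $Z$ of $X$. The analogous statements hold for $\Hom(-,N)$ and $N\otimes-$.
\end{fact}

\begin{fact}\label{pure}
A complex $T$ is \emph{pure exact} if $N\otimes T$ is exact for each right module $N$. For a complex of flat modules, this means that it is exact with flat cycles. A module is \emph{pure-projective} if it is a summand of a direct sum of finitely presented modules. The following hold over every ring.
\begin{enumerate}[\quad(a)]
\item Each module embeds in a cotorsion module with flat cokernel, and is a quotient of a flat module by a cotorsion submodule~\cite{BEE}.
\item If $Z$ is a complex of pure-projective modules and $T$ is pure exact, then $\Hom(Z,T)$ is exact~\cite{Emm,Sto}.
\item For each complex $X$ of flat modules there is a morphism $P\to X$ with pure exact mapping cone, where $P$ is a complex of projective modules~\cite[Section~8]{Nee08}.
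\item Each complex embeds in a complex of cotorsion modules so that the cokernel is a pure exact complex of flat modules~\cite{Gil}.
\item Let $Y$ be a complex of cotorsion modules. Then $\Hom(T,Y)$ is exact for each pure exact complex $T$ of flat modules. If $Y$ is exact, then its cycles are cotorsion~\cite{BCE}.
\end{enumerate}
\end{fact}

\begin{fact}\label{defin}
Let $\langle N\rangle$ be the smallest class of modules that contains $N$ and is closed under products, direct limits and pure submodules. We use the following standard properties; see~\cite[Section~3.4]{Prest}. A module lies in $\langle N\rangle$ if and only if it satisfies each implication between positive primitive (pp) formulas that $N$ satisfies. Every such module is a pure submodule of an ultrapower of $N^{\mathbb N}$, hence of a direct limit of products of copies of $N$. The class $\langle N\rangle$ is closed under pure quotients. If $L\in\langle N\rangle$, then $L^*\in\langle N^*\rangle$ and $L^{**}\in\langle N\rangle$.
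\end{fact}

The next lemma combines ideas from~\cite[Section~4]{SS} and~\cite[Appendix~A]{BGH}.

\begin{lem}\label{deflem}
Let $Z$ be a complex, let $N$ be a module, and let $L\in\langle N\rangle$.
\begin{enumerate}[\quad\rm(a)]
\item Fix $i$. If $\HH_i((N^*)^I\otimes Z)=0$ for all sets $I$, then $\HH_i(L^*\otimes Z)=0$.
\item If $(N^*)^I\otimes Z$ is exact for all sets $I$ and each $Z_i$ is pure-projective, then $\Hom(Z,L)$ is exact.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For a right module $J$, one has $\HH_i(J\otimes Z)=0$ if and only if the map $J\otimes\coker(\partial^Z_{i+1})\to J\otimes Z_{i-1}$ is injective. This condition on $J$ passes to direct limits and to pure submodules. By Fact~\ref{defin} it holds for $L^*$.

(b) Set $L_0=L$ and $L_{j+1}=L_j^{**}/L_j$. These modules lie in $\langle N\rangle$, and splicing gives a pure exact sequence $0\to L\to L_0^{**}\to L_1^{**}\to\cdots$. Let $E$ be the complex $L_0^{**}\to L_1^{**}\to\cdots$. By Fact~\ref{pure}(b), the map $\Hom(Z,L)\to\Hom(Z,E)$ is a quasiisomorphism. Each complex $\Hom(Z,L_j^{**})\cong(L_j^*\otimes Z)^*$ is exact by~(a). Hence $\Hom(Z,E')$ is exact for each quotient $E'=(L_0^{**}\to\cdots\to L_j^{**})$ of $E$. So $\Hom(Z,E)$ is the limit of a tower of exact complexes with surjective transition maps, and it is therefore exact.
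\end{proof}

\section{Categories Attached to a Semidualizing Bimodule}\label{s2}

Here we recall the relevant categories in the generality of Holm and White~\cite{HW}.

\begin{defn}
An $(S,R)$-bimodule $C$ is \emph{semidualizing} if it has resolutions by finitely generated projective modules over $S$ and over $R\op$, the homothety maps $S\to\Hom_{R\op}(C,C)$ and $R\to\Hom_S(C,C)$ are bijective, and
$$\ext_S^{\geq1}(C,C)=0=\ext^{\geq1}_{R\op}(C,C).$$
We fix such a bimodule through the end of Section~\ref{s4}.

The category $\FC$, respectively $\FCcot$, consists of the $S$-modules $C\otimes_RF$ with $F$ flat, respectively flat and cotorsion. The category $\IC$ consists of the right $S$-modules $\Hom_{R\op}(C,I)$ with $I$ an injective right $R$-module. It contains every product of copies of $C^*\cong\Hom_{R\op}(C,R^*)$.

The \emph{Auslander class} $\AC$ consists of the $R$-modules $M$ such that the map $M\to\Hom_S(C,C\otimes_RM)$ is bijective and $\tor^R_{\geq1}(C,M)=0=\ext_S^{\geq1}(C,C\otimes_RM)$. The \emph{Bass class} $\BC$ consists of the $S$-modules $M$ such that the map $C\otimes_R\Hom_S(C,M)\to M$ is bijective and $\ext_S^{\geq1}(C,M)=0=\tor^R_{\geq1}(C,\Hom_S(C,M))$.
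\end{defn}

\begin{fact}\label{foxby}
By~\cite{HW}, the functors $C\otimes_R-$ and $\Hom_S(C,-)$ are inverse equivalences between $\AC$ and $\BC$. Both classes are closed under extensions, direct sums and summands. The class $\AC$ contains the flat modules and is closed under kernels of epimorphisms, and $\BC$ is closed under cokernels of monomorphisms. It follows that $\FC$ and $\FCcot$ are closed under extensions and summands. For $F$ flat and $M\in\BC$, adjunction gives
$$\ext^i_S(C\otimes_RF,M)\cong\ext^i_R(F,\Hom_S(C,M)).$$
So a module $M\in\BC$ is in $\FC^\perp$ if and only if $\Hom_S(C,M)$ is cotorsion.
\end{fact}

\begin{defn}
An $S$-module is \emph{$\mathrm{G}_C$-flat} if it is isomorphic to $\coker(\partial_1^Z)$ for an exact complex $Z$ such that $Z_i$ is flat for $i\geq0$, $Z_i\in\FC$ for $i<0$, and $J\otimes_SZ$ is exact for all $J\in\IC$. These modules form the category $\GFC$. When $C=R=S$, they are the \emph{Gorenstein flat} modules. We let $\T$ denote the category of $S$-modules $M$ with $\tor^S_{\geq1}(\IC,M)=0$.
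\end{defn}

\begin{fact}\label{coind}
The category $\T$ is closed under extensions, kernels of epimorphisms, summands and direct limits. It contains $C$, because
$$\tor_i^S(\Hom_{R\op}(C,I),C)\cong\Hom_{R\op}(\ext^i_S(C,C),I)$$
for injective $I$. Each module in $\FC$ is a direct limit of modules $C^r$, so $\FC\subseteq\T\cap\langle C\rangle$. By Fact~\ref{shift}, therefore, $\GFC$ is the largest class $\X\subseteq\T$ such that each module in $\X$ embeds in a module in $\FC$ with cokernel in $\X$. In particular $\FC\subseteq\GFC$, and any module that embeds in a module in $\FC$ with $\mathrm{G}_C$-flat cokernel is $\mathrm{G}_C$-flat.
\end{fact}

\section{Weak AB-Contexts over Arbitrary Rings}\label{s3}

The goal of this section is Theorem~\ref{A}, and the following proposition is the main step. Its noetherian case~\cite[Lemma~4.1]{SSW} rests on the pure-injectivity of flat cotorsion modules, which is not available here.

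\begin{prop}\label{perp}
One has $\GFC\perp\FCcot$.
\end{prop}

\begin{proof}
Let $M\in\GFC$, and let $N=C\otimes_RF$ with $F$ flat and cotorsion. Choose a projective resolution $P\to M$ and a coresolution $M\to W$ by modules in $\FC$ whose cycles lie in $\T$. Let $\varphi\colon P\to W$ be the composite. Then $J\otimes_S\varphi$ is a quasiisomorphism for each $J\in\IC$.

By Fact~\ref{foxby} we may write $W=C\otimes_RG$, where $G=\Hom_S(C,W)$ is a complex of flat $R$-modules. Fact~\ref{pure}(c) gives a complex $Q$ of projective $R$-modules and a morphism $\pi\colon Q\to G$ whose cone $T$ is pure exact. Thus $C\otimes_R\pi$ and all the maps $J\otimes_SC\otimes_R\pi$ are quasiisomorphisms. Since $P$ is a projective resolution, there is a morphism $\psi\colon P\to C\otimes_RQ$ such that $(C\otimes_R\pi)\psi$ is homotopic to $\varphi$.

It follows that $J\otimes_S\psi$ is a quasiisomorphism for each $J\in\IC$. The cone of $\psi$ consists of pure-projective $S$-modules, and $N\in\langle C\rangle$. Hence $\Hom_S(\psi,N)$ is a quasiisomorphism by Lemma~\ref{deflem}(b). Also, the complex
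$$\Hom_S(C\otimes_RT,N)\cong\Hom_R(T,F)$$
is exact, since $T$ is exact with flat cycles and $F$ is cotorsion. So $\Hom_S(C\otimes_R\pi,N)$ is a quasiisomorphism, and then so is $\Hom_S(\varphi,N)$. Therefore
$$\ext^i_S(M,N)\cong\HH_{-i}(\Hom_S(W,N)).$$
This vanishes for $i\geq1$, because $W$ is concentrated in nonpositive degrees.
\end{proof}

The embedding in the next lemma is the one from~\cite[Lemma~4.6]{SSW}, but we must treat its cokernel before closure under extensions is known.

\begin{lem}\label{cogen}
Each $M\in\GFC$ embeds in a module in $\FCcot$ with cokernel in $\GFC$.
\end{lem}

\begin{proof}
Choose exact sequences
$$0\to M\to C\otimes_RF\to M_1\to0,\qquad 0\to M_1\to W\to M_2\to0$$
with $F$ flat, $W\in\FC$ and $M_1,M_2\in\GFC$. Fact~\ref{pure}(a) gives an exact sequence $0\to F\to F'\to F''\to0$ with $F'\in\Fcot$ and $F''$ flat. Then $M$ embeds in $C\otimes_RF'$, and the cokernel $M'$ sits in an exact sequence $0\to M_1\to M'\to C\otimes_RF''\to0$. Pushing out along $M_1\to W$ yields exact sequences
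$$0\to W\to V\to C\otimes_RF''\to0,\qquad 0\to M'\to V\to M_2\to0.$$
The first shows that $V\in\FC$. The second then gives $M'\in\GFC$, by Fact~\ref{coind}.
\end{proof}

\begin{prop}\label{thick}
Extensions of $\mathrm{G}_C$-flat modules, kernels of epimorphisms between them, and their summands are $\mathrm{G}_C$-flat.
\end{prop}

\begin{proof}
Let $\X\subseteq\T$ be the class of modules $M$ that sit in an exact sequence $0\to M'\to M\to M''\to0$ with $M',M''\in\GFC$. Given such a sequence, choose embeddings $M'\to W'$ and $M''\to W''$ as in Lemma~\ref{cogen}. The first extends to $M$ by Proposition~\ref{perp}. By the snake lemma, the resulting map $M\to W'\oplus W''$ is injective with cokernel in $\X$. So $\X\subseteq\GFC$ by Fact~\ref{coind}.

Now let $M\in\GFC$, let $M'\subseteq M$, and embed $M$ in $W\in\FC$ with $W/M\in\GFC$. Consider the exact sequence
$$0\to M/M'\to W/M'\to W/M\to0.$$
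If $M/M'\in\GFC$, then $W/M'\in\GFC$ by the first paragraph, and so $M'\in\GFC$. If instead $M'$ is a summand of $M$, then adding $M'$ to the first two terms shows that $M'\oplus W/M'\in\GFC$. Thus Fact~\ref{coind} applies to the class of all summands of $\mathrm{G}_C$-flat modules, and this class is contained in $\GFC$.
\end{proof}

\begin{para}\label{pfA}
\textit{Proof of Theorem~\ref{A}.}
By Proposition~\ref{perp} and Lemma~\ref{cogen}, the category $\FCcot$ is an injective cogenerator for $\GFC$. It is closed under summands by Fact~\ref{foxby}. Now apply Proposition~\ref{thick} and Fact~\ref{frob}. \qed
\end{para}

We record two consequences. Part~(a) follows from~\cite[(1.12.10)]{Has}. Part~(b) is proved in~\cite[Theorem~B]{BEGO2} under the hypothesis that the $\mathrm{G}_C$-flat modules on both sides are closed under extensions, which Theorem~\ref{A} supplies.

\begin{cor}
Let $C$ be a semidualizing $(S,R)$-bimodule.
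\begin{enumerate}[\quad\rm(a)]
\item Each $M\in\res{\GFC}$ admits exact sequences $0\to Y\to X\to M\to0$ and $0\to M\to Y'\to X'\to0$ with $X,X'\in\GFC$ and $Y,Y'\in\res{\FCcot}$.
\item The supremum of the $\mathrm{G}_C$-flat dimensions of the left $S$-modules equals that of the right $R$-modules. \qed
\end{enumerate}
\end{cor}

\section{Stability without a Bound on Dimension}\label{s4}

In this section and the next we abbreviate
$$\LL=\GFC\cap\BC,\qquad \KK=\GFC\cap\BC\cap\FC^\perp.$$
Note that $\FC\subseteq\LL$ and $\FCcot\subseteq\KK$. For earlier versions of the first lemma, see~\cite{DLC}.

\begin{lem}\label{tensorstab}
If $X$ is an exact complex in $\GFC$ and $J\otimes_SX$ is exact for all $J\in\IC$, then the cycles of $X$ are in $\GFC$.
\end{lem}

\begin{proof}
Let $\X$ be the class of modules $M=M^0$ admitting exact sequences $0\to M^j\to G^j\to M^{j+1}\to0$ with $G^j\in\GFC$ and $M^j\in\T$ for all $j\geq0$. It contains the cycles of $X$ by Fact~\ref{shift}. Given $M\in\X$, embed $G^0$ in $W\in\FC$ with cokernel $G\in\GFC$. The exact sequence $0\to M^1\to W/M\to G\to0$ shows that $W/M\in\T$. Its pushout along $M^1\to G^1$ gives exact sequences
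$$0\to G^1\to V\to G\to0,\qquad0\to W/M\to V\to M^2\to0.$$
Proposition~\ref{thick} implies $V\in\GFC$, so $W/M\in\X$. Hence $\X\subseteq\GFC$ by Fact~\ref{coind}.
\end{proof}

The proof of the next lemma follows~\cite[Lemmas~5.1 and~5.6]{SSW}.

\begin{lem}\label{cycles}
Let $R$ be right coherent, and let $X$ be an exact complex in $\LL$. If $\Hom_S(C,X)$ is exact and $\Hom_S(X,W)$ is exact for all $W\in\FCcot$, then the cycles of $X$ are in $\LL$.
\end{lem}

\begin{proof}
Let $J=\Hom_{R\op}(C,I)$ with $I$ injective. The module $I^*$ is cotorsion, and it is flat by coherence. So $J^*\cong C\otimes_RI^*$ is in $\FCcot$, and $(J\otimes_SX)^*\cong\Hom_S(X,J^*)$ is exact. By Lemma~\ref{tensorstab}, each cycle module $M$ of $X$ is in $\GFC$.

The complex $Y=\Hom_S(C,X)$ is exact, its cycles are the modules $\Hom_S(C,M)$, and $C\otimes_RY\cong X$ is exact. Fact~\ref{shift} gives $\ext_S^{\geq1}(C,M)=0=\tor^R_{\geq1}(C,\Hom_S(C,M))$. Taking cokernels of differentials in $C\otimes_RY\cong X$ shows that the evaluation map of $M$ is bijective. Thus $M\in\BC$.
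\end{proof}

The following lemma takes the place of the hypothesis $\dim(R)<\infty$.

\begin{lem}\label{detect}
Let $R$ be a module-finite algebra over a commutative noetherian ring $A$, and let $Y$ be a complex of cotorsion $R$-modules. If $\Hom_R(F,Y)$ is exact for all $F\in\Fcot$, then $Y$ is exact and its cycles are cotorsion.
\end{lem}

\begin{proof}
Let $\p\in\spec(A)$. Write $k(\p)$ for its residue field, $E$ for the injective hull of $A/\p$, and $A'$ for the completion of $A_\p$. The $R$-module
$$F=R\otimes_AA'\cong\Hom_A(\Hom_A(R,E),E)$$
is flat by the first description and cotorsion by the second. An augmented projective resolution of $F$ is a pure exact complex of flat modules, so Fact~\ref{pure}(e) gives
$$\RHom_A(A',Y)\simeq\RHom_R(F,Y)\simeq\Hom_R(F,Y)\simeq0.$$
Hence $\RHom_A(k(\p),Y)\simeq\RHom_{A'}(k(\p),\RHom_A(A',Y))\simeq0$. The fields $k(\p)$ generate the derived category of $A$ as a localizing subcategory~\cite[Theorem~2.8]{Nee92}. So $Y$ is exact, and its cycles are cotorsion by Fact~\ref{pure}(e).
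\end{proof}

\begin{lem}\label{lower}
Over any rings, one has $\KK\subseteq\G(\FCcot)$.
\end{lem}

\begin{proof}
Let $M\in\KK$. Lemma~\ref{cogen} gives an exact sequence $0\to M\to W\to M'\to0$ with $W\in\FCcot$ and $M'\in\GFC$. Both $\BC$ and $\FC^\perp$ are closed under cokernels of monomorphisms, so $M'\in\KK$.

Next, choose an exact sequence $0\to K\to F\to\Hom_S(C,M)\to0$ with $F$ flat and $K$ cotorsion. The module $\Hom_S(C,M)$ is cotorsion and lies in $\AC$. Hence $F\in\Fcot$ and $K\in\AC$, and the sequence
$$0\to C\otimes_RK\to C\otimes_RF\to M\to0$$
is exact. Fact~\ref{foxby} and Proposition~\ref{thick} give $C\otimes_RK\in\KK$.

Iterating both steps, we obtain an exact complex in $\FCcot$ whose cycles lie in $\KK$ and include $M$. It is a complete $\FCcot$-resolution, since $\KK\perp\FCcot$ and $\FCcot\perp\KK$.
\end{proof}

\begin{para}\label{pfB}
\textit{Proof of Theorem~\ref{B}.}
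(a) The category $\LL$ contains $C$ and $\FCcot$, so Lemma~\ref{cycles} gives $\G(\LL)=\LL$.

(b) Let $\X$ be $\FCcot$ or $\KK$, and let $X$ be a complete $\X$-resolution. The complex $Y=\Hom_S(C,X)$ consists of cotorsion modules, and $\Hom_R(F,Y)\cong\Hom_S(C\otimes_RF,X)$ is exact for each $F\in\Fcot$. By Lemma~\ref{detect}, it is exact with cotorsion cycles. The cycles of $X$ are then in $\LL$ by Lemma~\ref{cycles}, and in $\FC^\perp$ by Fact~\ref{foxby}. So $\G(\X)\subseteq\KK$. With Lemma~\ref{lower}, this gives $\G(\FCcot)=\KK=\G(\KK)$, and the assertion follows for all $n$. \qed
\end{para}

\section{The Gorenstein Category of the $C$-Flat Modules}\label{s5}

Throughout this section $R=S$ is commutative and noetherian, and $C$ is a semidualizing $R$-module. We show that a complete $\F$-resolution is, up to homotopy, both a complex of free modules and a complex of pure-injective modules. Theorem~\ref{C} follows because there are few maps from the latter modules to the former.

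\begin{lem}\label{both}
Each complete $\F$-resolution $X$ is homotopy equivalent to a complex of free modules and to a complex of pure-injective modules.
\end{lem}

\begin{proof}
For injective $I$ the module $I^*$ is flat, so $I\otimes_RX$ is exact. Take $P\to X$ as in Fact~\ref{pure}(c), with cone $T$. Then $I\otimes_RP$ is exact too. Lemma~\ref{deflem}(b), with $N=R$, shows that $\Hom_R(P,F)$ is exact for all flat $F$. Hence so is $\Hom_R(T,F)$. Letting $F$ run through the cycles of $T$, we see that $T$ is contractible. Thus $P\to X$ is a homotopy equivalence. For each $i$ choose a free module $G_i$ such that $P_i\oplus G_i$ is free. Adding to $P$ the contractible complexes $G_i\xrightarrow{=}G_i$, in degrees $i$ and $i-1$, makes all its terms free.

Take $X\to Y$ as in Fact~\ref{pure}(d). Then $Y$ is an exact complex in $\Fcot$, and the cone $T'$ is a pure exact complex of flat modules. For flat $F$, the complex $\Hom_R(F,Y)$ is exact by Fact~\ref{pure}(e), and hence so is $\Hom_R(F,T')$. As before, $T'$ is contractible. Finally, each $Y_i^{**}$ is flat, so the pure embedding $Y_i\to Y_i^{**}$ has flat cokernel and splits. Thus $Y_i$ is pure-injective.
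\end{proof}

The first half of the next proof is a form of an argument of Chase~\cite{Chase}.

\begin{lem}\label{chase}
Let $D=R/\p$ for a nonmaximal prime $\p$, and let $L\subseteq D^{(I)}$ be a homomorphic image of a pure-injective $R$-module. Then $L\subseteq D^{(I_0)}$ for a finite set $I_0\subseteq I$. If $L\neq0$, then $D$ is a complete local ring.
\end{lem}

\begin{proof}
Every system of equations of the form
\begin{equation}\tag{$\dagger$}
z_n=l_n+r_nz_{n+1}\qquad(n\geq0),
\end{equation}
with scalars $r_n$ and constants $l_n$, is finitely solvable. So such systems are solvable in a pure-injective module, and hence in each of its homomorphic images.

Suppose that no finite set $I_0$ exists. Choose $l_n\in L$ and $i_n\in I$ with $l_n(i_n)\neq0$ and $l_m(i_n)=0$ for $m<n$. Fix a nonzero nonunit $s\in D$. By Krull's intersection theorem there are integers $0=e_0<e_1<\cdots$ with $s^{e_n}l_n(i_n)\notin s^{e_{n+1}}D$. Solve $(\dagger)$ in $L$ with $r_n=s^{e_{n+1}-e_n}$. Then
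$$z_0=\textstyle\sum_{m\leq n}s^{e_m}l_m+s^{e_{n+1}}z_{n+1},$$
so $z_0(i_n)\neq0$ for all $n$. This is impossible, as the $i_n$ are distinct.

If $L\neq0$, some coordinate projection maps $L$ onto a nonzero ideal $\mathfrak b$ of $D$. Let $s\in D$ be a nonunit. By $(\dagger)$, each series $\sum s^nb_n$ with $b_n\in\mathfrak b$ converges $s$-adically in $\mathfrak b$, and the limit is unique by Krull's theorem. Geometric series give $(1-s)\mathfrak b=\mathfrak b$, so $1-s$ is a unit, again by Krull's theorem. Thus $D$ is local, say with maximal ideal $(s_1,\dots,s_r)$. Each Cauchy sequence in $\mathfrak b$ has a subsequence whose successive differences have the form $\sum_js_j^nb_{n,j}$, and the $r$ series $\sum_ns_j^nb_{n,j}$ converge. So the finitely generated module $\mathfrak b$ is complete. It contains a copy of $D$, so $D$ is complete.
\end{proof}

\begin{prop}\label{absolute}
Assume that $\spec(R)$ is connected and $R$ is not artinian. Each $M\in\G(\F)$ is a direct sum of a finitely generated module and a flat module. If $R$ is not a complete local ring, then $M$ is flat.
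\end{prop}

\begin{proof}
Write $M=\coker(\partial^X_1)$ for a complete $\F$-resolution $X$. By Lemma~\ref{both}, the complex $X$ is homotopy equivalent to a complex $P$ of free modules, and $1_P$ is homotopic to a morphism $f$ whose components factor through pure-injective modules.

No minimal prime of $R$ is maximal. Applying Lemma~\ref{chase} to each of them, we find that $f_i(P_i)$ is contained in the sum of a finitely generated submodule and $\mathfrak nP_i$, where $\mathfrak n$ is the nilradical. By induction, $f_i^m(P_i)$ is contained in the sum of a finitely generated submodule and $\mathfrak n^mP_i$. Choose $m$ with $\mathfrak n^m=0$, and transport $f^m$ to $X$. This gives a morphism $g\colon X\to X$, homotopic to $1_X$, such that each $g_i(X_i)$ is finitely generated.

Assume first that $R$ is complete local. The map $\bar g\colon M\to M$ induced by $g$ has finitely generated image $L$, and the homotopy shows that $1_M-\bar g$ factors through $X_{-1}$. Hence $M\oplus M'\cong L\oplus X_{-1}$ for some $M'$. The module $L$ is a finite direct sum of modules with local endomorphism rings, so it has the exchange property~\cite{War}. Thus there are decompositions $M=M_1\oplus M_2$ and $M'=M_1'\oplus M_2'$ with $M_1\oplus M_1'\cong L$ and $M_2\oplus M_2'\cong X_{-1}$. So $M_1$ is finitely generated and $M_2$ is flat.

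Assume now that $R$ is not complete local, and let $\m$ be a maximal ideal. We claim that $\m$ contains a minimal prime $\p$ such that $R/\p$ is not complete local. Otherwise, each irreducible component through $\m$ has $\m$ as its only closed point, so it meets only components through $\m$. By connectedness $R$ is local, and $R/\q$ is complete for every prime $\q$. A prime filtration of $R$ then shows that $R$ is complete, a contradiction. For $\p$ as in the claim, Lemma~\ref{chase} gives $R/\p\otimes_Rf=0$. So $R/\p\otimes_RX$ is contractible, and $R/\m\otimes_RX$ is exact.

Suppose that $R/\q\otimes_RX$ is not exact for some prime $\q$, and choose $\q$ maximal with this property. We have just seen that $\q$ is not a maximal ideal. Let $H=\HH_i(R/\q\otimes_RX)\neq0$. It is finitely generated, because $g$ induces the identity on it. For $s\notin\q$, a prime filtration of $R/(\q+sR)$ shows that $R/(\q+sR)\otimes_RX$ is exact, so $s$ acts bijectively on $H$. Thus $H$ is a nonzero vector space over the fraction field of $R/\q$ that is finitely generated over $R/\q$. This is impossible, since $R/\q$ is not a field. It follows that $N\otimes_RX$ is exact for every finitely generated $N$, so $M$ is flat.
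\end{proof}

\begin{lem}\label{fg}
If $R$ is complete local, then each finitely generated $N\in\LL$ is in $\G(\FC)$.
\end{lem}

\begin{proof}
A surjection $R^m\to\Hom_R(C,N)$ has its kernel $K$ in $\AC$. It gives an exact sequence $0\to C\otimes_RK\to C^m\to N\to0$, and $C\otimes_RK\in\LL$ by Proposition~\ref{thick}.

Let $\alpha\colon N\to C^r$ be given by generators of $\Hom_R(N,C)$. Choose an embedding $\beta\colon N\to W$ with $W\in\FC$ and cokernel $G\in\GFC$. Since $W$ is a direct limit of finite powers of $C$, the map $\beta$ factors through $\alpha$. So $\alpha$ is injective, and the pushout of $\alpha$ and $\beta$ is $W\oplus\coker(\alpha)$. This pushout is also an extension of $G$ by $C^r$. Hence $\coker(\alpha)\in\LL$ by Proposition~\ref{thick} and Fact~\ref{foxby}.

Iterating, we get an exact complex $X$ of finite powers of $C$ whose cycles lie in $\LL$ and include $N$. Finitely generated $R$-modules are Matlis reflexive, hence cotorsion. So the cycles of $X$ lie in $\FC^\perp$, and $C\in\FCcot$. It follows that $\Hom_R(C\otimes_RF,X)$ and $\Hom_R(X,C\otimes_RF)\cong\Hom_R(X,C)\otimes_RF$ are exact for all flat $F$.
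\end{proof}

\begin{para}
\textit{Proof of Theorem~\ref{C}.}
Over an artinian ring every module is cotorsion, so $\FC=\FCcot$ and $\LL=\KK$. Thus (a) is a case of Theorem~\ref{B}(b).

Assume that $R$ is not artinian, and let $M=\coker(\partial^X_1)$ for a complete $\FC$-resolution $X$. Lemma~\ref{cycles} gives $M\in\LL$. By Fact~\ref{foxby}, the complex $Y=\Hom_R(C,X)$ is a complete $\F$-resolution, and $M\cong C\otimes_R\coker(\partial^Y_1)$. As $\LL$ is closed under summands, Proposition~\ref{absolute} yields (c) and one containment in~(b). Lemma~\ref{fg} yields the other.

For the last assertion, sufficiency follows from (a) and the containments $\FC\subseteq\G(\FC)\subseteq\LL$. Conversely, assume that $R$ is not artinian and $\G(\FC)=\LL$. For $M\in\LL$, the module $M^{(\mathbb N)}\in\LL$ is a direct sum of a finitely generated module and a module in $\FC$. So $\tor_1^R(R/\mathfrak a,\Hom_R(C,M))^{(\mathbb N)}$ is finitely generated, hence zero, for each ideal $\mathfrak a$. Thus $\Hom_R(C,M)$ is flat, and $M\in\FC$. \qed
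\end{para}

\section{Failure of Stability over a Perfect Ring}\label{s6}

This section contains the proof of Theorem~\ref{D}. Let $k=\{c_0,c_1,\dots\}$ be an algebraic closure of $\mathbb F_2$, enumerated without repetition. Fix a set $\Omega$ of cardinality $\aleph_\omega$. For $Y\subseteq\Omega$ put
$$B_Y=k[x_\alpha\mid\alpha\in Y]/(x_\alpha^2-x_\alpha\mid\alpha\in Y),$$
and set $B=B_\Omega$. To our knowledge, the use of large Boolean algebras and dual numbers to separate Gorenstein projective from Gorenstein flat modules is due to Zhang~\cite{Zhang}. The task here is to transfer a vanishing theorem over $B$ to a perfect ring, and at the same time to eliminate all nonfree Gorenstein flat modules.

\begin{defn}
Let $[Y]^n$ be the set of $n$-element subsets of $Y$. For a $B_Y$-module $N$, the Koszul cochain complex $K(Y;N)$ has in degree $n$ all functions $f\colon[Y]^n\to N$. Its differential is
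$$(\delta f)(\sigma)=\textstyle\sum_{\alpha\in\sigma}x_\alpha f(\sigma\smallsetminus\{\alpha\}).$$
No signs are needed, as $k$ has characteristic two.
\end{defn}

The next lemma is modeled on vanishing results of Chen and Holt for the cohomology of uncountable locally finite groups; see~\cite{KT} for that subject.

\begin{lem}\label{koszul}
If $|Y|\geq\aleph_n$ and $N$ is a free $B_Y$-module, then $\HH^n(K(Y;N))=0$.
\end{lem}

\begin{proof}
Write $N=B_Y\otimes_kV$, and argue by induction on $n$. A nonzero element of $N$ involves only finitely many variables and is not killed by any other variable. This settles the case $n=0$.

Let $n\geq1$, and let $f$ be an $n$-cocycle. Call $Z\subseteq Y$ \emph{closed} if $f([Z]^n)\subseteq B_Z\otimes_kV$. If $Z$ is closed and $Z\neq Y$, then $f|_Z$ is a coboundary in $K(Z;N)$. Indeed, choose $\alpha\in Y\smallsetminus Z$, and let $\rho\colon N\to N$ be the $B_Z$-linear map that substitutes $1$ for each variable indexed outside $Z$. Applying $\rho$ to the equations $(\delta f)(\sigma\cup\{\alpha\})=0$ with $\sigma\in[Z]^n$ gives $f|_Z=\delta g$, where $g(\tau)=\rho(f(\tau\cup\{\alpha\}))$.

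Identify $Y$ with the cardinal $\lambda=|Y|$. For $\omega_{n-1}\leq\xi<\lambda$, let $Y_\xi$ be the smallest closed set containing all ordinals below $\xi$. Each value of $f$ involves finitely many variables. So the sets $Y_\xi$ form a continuous chain with union $Y$, and $\aleph_{n-1}\leq|Y_\xi|<\lambda$.

We construct cochains $g_\xi\in K^{n-1}(Y_\xi;N)$ that extend one another and satisfy $\delta g_\xi=f|_{Y_\xi}$. The first one exists by the second paragraph, and at limit stages we take unions. Given $g_\xi$, choose $g'$ on $Y_{\xi+1}$ with $\delta g'=f|_{Y_{\xi+1}}$. Since $N$ is free over $B_{Y_\xi}$, the induction hypothesis gives $g'|_{Y_\xi}-g_\xi=\delta h$ for some $h$, where $h=0$ if $n=1$. Extend $h$ by zero to $Y_{\xi+1}$, and set $g_{\xi+1}=g'-\delta h$. The union $g$ of all the $g_\xi$ satisfies $\delta g=f$.
\end{proof}

\begin{constr}\label{ring}
Let $\ve^2=0$, and let $z$ be an indeterminate. Consider the free $k[\ve]$-module
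$$W=\Big(\bigoplus_{n\geq0}W_n\Big)\oplus W_z\oplus W_\infty,\qquad W_n=B[\ve],\quad W_z=k(z)[\ve],\quad W_\infty=k[\ve].$$
Define endomorphisms $u$ and $v$ of $W$ as multiplication by the following elements:
$$\begin{array}{c|ccc}
 &W_n&W_z&W_\infty\\ \hline
u&\ve&\ve&0\\
v&c_n\ve&z\ve&\ve
\end{array}$$
Set $d_n=v+c_nu$. This operator is zero on $W_n$. On each other summand it is $\ve$ times a nonzero element of $k$ or $k(z)$, so its kernel and image there coincide. For $n\geq0$ and $\alpha\in\Omega$, let $t_{n,\alpha}$ be the endomorphism of $W$ that maps $W_n$ to $W_{n+1}$ by multiplication with $x_\alpha$ and kills the other summands.

Let $\Gamma\subseteq\End_{k[\ve]}(W)$ be the $k$-subalgebra generated by $u$, $v$ and all the $t_{n,\alpha}$. Set $\Lambda=\Gamma[\eta]/(\eta^2)$ with $\eta$ central, and make $W$ a $\Lambda$-module by $\eta W=0$. Our ring is the trivial extension
$$R=\Lambda\ltimes E,\qquad E=W^{(\mathbb N)}\otimes_k\Lambda,$$
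where $\Lambda$ acts on $E$ from the left through $W^{(\mathbb N)}$ and from the right through $\Lambda$. Thus $R$ is free as a right $\Lambda$-module. As a left $\Lambda$-module it is a direct sum of $\Lambda$ and copies of $W$.
\end{constr}

\begin{lem}\label{perfect}
The ring $R$ is local and left perfect, with residue field $k$. Its radical $\mathfrak r$ contains $u$, $v$, $\eta$ and all the $t_{n,\alpha}$.
\end{lem}

\begin{proof}
Let $J\subseteq\Gamma$ be the span of the nonempty words in the generators, and let $a_1,a_2,\ldots\in J$. Modulo $\ve$, each $a_i$ kills $W_z$, $W_\infty$ and all but finitely many $W_n$, and it maps $W_n$ into $\bigoplus_{m>n}W_m$. Choose $r\geq1$ such that $a_1W_n\subseteq\ve W$ for all $n\geq r$. Then $a_1a_2\cdots a_{r+1}W\subseteq\ve W$. In the same way, $a_{r+2}\cdots a_sW\subseteq\ve W$ for some $s$. Hence $a_1\cdots a_s=0$, and $J$ is left T-nilpotent.

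The ideal $\eta\Gamma\oplus E$ of $R$ is nilpotent. So the ideal $\mathfrak r=J\oplus\eta\Gamma\oplus E$ is left T-nilpotent, and $R/\mathfrak r=k$. Now apply Bass's characterization of perfect rings~\cite[Theorem~P]{Bass}.
\end{proof}

Recall that the Gorenstein projective modules are those in $\G(\mathcal P)$, where $\mathcal P$ is the category of projective modules.

\begin{prop}\label{gp}
There is a Gorenstein projective $R$-module that is not free.
\end{prop}

\begin{proof}
Let $Q$ be the free $\Gamma$-module with a basis element $[\sigma]$ for each finite set $\sigma\subseteq\Omega$. Define a $\Gamma$-linear endomorphism of $Q$ by
$$\partial[\sigma]=d_n[\sigma]+\textstyle\sum_{\alpha\in\sigma}t_{n-1,\alpha}[\sigma\smallsetminus\{\alpha\}],\qquad n=|\sigma|.$$
We have $\partial^2=0$, because
$$d_n^2=0,\qquad d_nt_{n-1,\alpha}=0=t_{n-1,\alpha}d_{n-1},\qquad t_{n-1,\alpha}t_{n-2,\beta}=t_{n-1,\beta}t_{n-2,\alpha}.$$
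Let $X$ be the $\Lambda$-complex with $\Lambda\otimes_\Gamma Q=Q\oplus\eta Q$ in every degree and with differential $\partial+\eta$. If $q+\eta q'$ is a cycle, then $q=\partial q'$, and so $q+\eta q'=(\partial+\eta)q'$. Thus $X$ is exact. For each set $I$, the same computation applies to $\Hom_\Lambda(X,\Lambda^{(I)})$, whose terms are $\Hom_\Gamma(Q,\Gamma^{(I)})\oplus\eta\Hom_\Gamma(Q,\Gamma^{(I)})$. So this complex is exact too.

We claim that $\Hom_\Lambda(X,W^{(I)})$ is exact. Each of its terms is the space of functions $f$ from the finite subsets of $\Omega$ to $W^{(I)}$, and the differential sends $f$ to
$$\sigma\mapsto d_nf(\sigma)+\textstyle\sum_{\alpha\in\sigma}t_{n-1,\alpha}f(\sigma\smallsetminus\{\alpha\}),\qquad n=|\sigma|.$$
Let $W_n'$ be the sum of the summands of $W$ other than $W_n$. The complex is the direct sum of two subcomplexes, defined by the conditions $f(\sigma)\in W_{|\sigma|}^{(I)}$ for all $\sigma$, and $f(\sigma)\in(W'_{|\sigma|})^{(I)}$ for all $\sigma$. On the first, the term with $d_n$ vanishes. What remains is $\prod_nK^n(\Omega;B[\ve]^{(I)})$ with differential $\delta$, which is exact by Lemma~\ref{koszul}. On the second, the terms with $t_{n-1,\alpha}$ vanish. It is exact because the kernel and image of $d_n$ on $W_n'$ coincide. This proves the claim.

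Since $R$ is a free right $\Lambda$-module, $X'=R\otimes_\Lambda X$ is an exact complex of free $R$-modules. The complex $\Hom_R(X',R^{(I)})\cong\Hom_\Lambda(X,R^{(I)})$ is exact, because $R^{(I)}$ is a direct sum of copies of $\Lambda$ and $W$. So the cycles of $X'$ are Gorenstein projective. If they were free, then $X'$ would be contractible. But $k\otimes_RX'$ is nonzero and has zero differential.
\end{proof}

It remains to determine the Gorenstein flat modules. Let $\m=(x_\alpha\mid\alpha\in\Omega)\subseteq B$. The $t_{n,\alpha}$ act as zero on the $\Gamma$-module $\overline W=W/\bigoplus_n\m W_n$, and the image of $\Gamma$ in $\End_k(\overline W)$ is $A=k[u,v]/(u,v)^2$. The summands of $\overline W$ indexed by $n$, $z$ and $\infty$ have the form $K[\ve]$, with $K=k$ or $K=k(z)$. On each of them $R$ acts through a ring homomorphism $R\to\Gamma\to A\to K[\ve]$, given by the table in Construction~\ref{ring}.

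\begin{lem}\label{test}
If $M$ is a Gorenstein flat $R$-module, then $\tor^R_{\geq1}(K[\ve],M)=0$ for each of these homomorphisms $R\to K[\ve]$.
\end{lem}

\begin{proof}
Regard $W$ as an $R$-module via $R\to\Lambda$. We first show that $W\in\langle R\rangle$. An implication between pp formulas involves finitely many scalars, so they all lie in a subring $R_j=\Lambda\ltimes(W^j\otimes_k\Lambda)$ formed from the first $j$ copies of $W$. As a left $R_j$-module, $R$ is the direct sum of $R_j$ and infinitely many copies of $W$. So if the implication holds in $R$, it holds in $W$. Hence $W\in\langle R\rangle$ by Fact~\ref{defin}.

The summand $U=\bigoplus_{n\geq0}W_n$ of $W$ is an $(R,B)$-bimodule. The $B$-module $B/\m$ is flat, since $\m$ is generated by idempotents. So $U\otimes_BB/\m$ is a direct limit of finite powers of $U$. It follows that $\overline W$ and its summands $K[\ve]$ lie in $\langle R\rangle$.

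The right modules $(R^*)^I$ are injective, so $\tor^R_{\geq1}((R^*)^I,M)=0$. Applying Lemma~\ref{deflem}(a) to a projective resolution of $M$ gives $\tor^R_{\geq1}(K[\ve]^*,M)=0$. Finally, $K[\ve]^*$ is a nonzero injective, hence free, $K[\ve]$-module.
\end{proof}

\begin{prop}\label{gf}
Every Gorenstein flat $R$-module $M$ is free.
\end{prop}

\begin{proof}
By Lemma~\ref{perfect}, there is a free resolution $P$ of $M$ with $\partial(P)\subseteq\mathfrak rP$. Choose bases, and set $V_i=k\otimes_RP_i$. Then $A\otimes_R\partial_2^P=ua+vb$ for some $k$-linear maps $a,b\colon V_2\to V_1$. For the homomorphisms of Lemma~\ref{test}, we get $K[\ve]\otimes_R\partial^P_2=\ve h$, where $h\colon K\otimes_kV_2\to K\otimes_kV_1$ is $a+c_nb$, $a+zb$ or $b$, respectively. All differentials of $K[\ve]\otimes_RP$ are multiples of $\ve$. So exactness of this complex in degree one makes $h$ surjective, and exactness in degree two makes $h$ injective.

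Thus $b$ is bijective. Set $\theta=b^{-1}a\in\End_k(V_2)$. Then $\theta+c$ is bijective for all $c\in k$. Since $k$ is algebraically closed, $V_2$ is a vector space over the rational function field $k(y)$, with $y$ acting as $\theta$. Hence $k(z)\otimes_kV_2$ is a free module over $k(z)\otimes_kk(y)$, and $y+z$ acts bijectively on it. But $y+z$ is not a unit, as it lies in the kernel of the homomorphism to $k(z)$ given by $y\mapsto z$. Therefore $V_2=0$. It follows that $V_1=0$, so $P_1=0$ and $M\cong P_0$.
\end{proof}

\begin{para}
\textit{Proof of Theorem~\ref{D}.}
The first assertion is contained in Lemma~\ref{perfect} and Propositions~\ref{gp} and~\ref{gf}. Let $C=R$. Flat $R$-modules are projective, so every module is cotorsion, and
$$\FCcot=\GFC\cap\BC=\GFC\cap\BC\cap\FC^\perp=\mathcal P.$$
On the other hand, $\G^n(\mathcal P)\supseteq\G(\mathcal P)\supsetneq\mathcal P$ for all $n\geq1$. \qed
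\end{para}

\end{document}
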